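\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gauge Structure vs.\ Hidden Symmetries for Conformal Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gauge generators of conformal gravity are known to split into a lifted vector field and a Weyl transformation. We prove that every local symmetry of the field equations, of any differential order, splits uniquely in this way, with field dependent parameters. This holds for the Bach equations and for every conformal gravity with nonzero flat linearization, in any even dimension $m\ge4$ and any signature. We deduce that every local conserved current has a superpotential, up to topological terms. We also prove that every invertible local transformation between such theories is a field dependent diffeomorphism combined with a rescaling.
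\end{abstract}

\section{Introduction}

The word \emph{symmetry} has a narrow and a wide meaning in field theory. In the narrow one it denotes an automorphism of the configuration bundle which preserves the dynamics. In the wide one it denotes any variation of the fields which depends on the point, the fields and finitely many of their derivatives, and which takes solutions to solutions to first order. These are called \emph{generalized symmetries}. They are needed to account for all conservation laws, and they include the hidden local symmetries of integrable systems.

Campigotto and Fatibene studied conformal gravity from the narrow viewpoint; see \cite{CF1}, \cite{CF2}. They showed in \cite{CF2} that each generator of its gauge group is the sum of the natural lift of a spacetime vector field and a Weyl transformation, and that the corresponding currents have superpotentials. They argued that the dynamics forces the gauge natural structure, because all Weyl transformations are symmetries. This bounds the symmetries from below. It leaves open whether the dynamics has further symmetries, further conservation laws, or further ways of identifying states.

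Much of the related literature also deals with the known symmetries, especially with the vanishing of the Weyl current; see \cite{JP}, \cite{Oda}, \cite{AGL}. Other work concerns the theory linearized around flat space; see \cite{BH}, \cite{HBL}. That theory has symmetries of every order, since any derivative of a solution is a solution. General cohomological theorems relate conserved currents to symmetries, but do not determine either of them; see \cite{BBH}, \cite{Ver}.

The closest result is due to Anderson and Torre \cite{AT}. Using spinor coordinates on the jet space, they proved that the generalized symmetries of the four dimensional vacuum Einstein equations are field dependent diffeomorphisms and constant scalings. See \cite{Torre2} for the conservation laws and \cite{Poh} for Yang--Mills fields. To our knowledge there is no such classification for conformal gravity in any dimension. Its equations have order at least four, and their characteristics are multiple.

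The aim of this paper is to give that classification. We shall show that every generalized symmetry has the form
\[
h_{\mu\nu}=\nabla_\mu X_\nu+\nabla_\nu X_\mu+\zeta\,g_{\mu\nu}
\]
on shell, for unique field dependent $X$ and $\zeta$ (Theorem~\ref{T1}). The symmetry is only assumed to be smooth. It need not be covariant, polynomial or variational. We then find all conservation laws (Theorem~\ref{T2}) and the form of all invertible local transformations (Theorem~\ref{T3}).

The proof uses only the principal symbol and the Noether identities, so it covers all even dimensions at once. We regard the symmetry as the derivative along an extra coordinate. By Gabber's theorem \cite{Gabber}, the characteristics of the enlarged system are carried along light rays. Since a generic solution has no distinguished family of light rays, this forces $h$ to move the light cones as a vector field would. Characteristics of an equation coupled to one of its symmetries were used for a different purpose in \cite{Kru}.

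In Section 2 we fix notation and describe the formal solutions. In Section 3 we classify the symmetries. In Section 4 we compute the conservation laws. In Section 5 we discuss finite transformations and the gauge natural structure.

\section{Notation and field equations}

Let $M$ be a manifold of even dimension $m\ge4$, and let $\cC$ be the bundle of metrics of a fixed signature on $M$. Jet coordinates are denoted by $(x^\mu,g_{\mu\nu,I})$ and total derivatives by $D_\mu$.

We consider Lagrangians $L=\sqrt{|g|}\,\ell$, where $\ell$ is a linear combination of complete contractions of products of the Riemann tensor and its covariant derivatives. Each term is to contain $m$ derivatives of the metric in total. Set $E^{\mu\nu}=\delta L/\delta g_{\mu\nu}$. We call the theory a \emph{regular conformal gravity} if
\begin{enumerate}
\item[(i)] $g_{\mu\nu}E^{\mu\nu}=0$ identically, i.e.\ the action is Weyl invariant;
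\item[(ii)] the linearization of $E$ at a flat metric is not zero.
\end{enumerate}
For $m=4$ this is the Weyl squared theory of \cite{CF2}, and $E$ is a multiple of the Bach tensor density. In every even dimension the $Q$-curvature gives an example, whose field equations are the vanishing of the Fefferman--Graham obstruction tensor \cite{GH}. One may add to it any Weyl invariant Lagrangian which is at least cubic in the curvature. From now on a regular conformal gravity is fixed.

Infinitesimal gauge transformations are given by the operator
\begin{equation}\label{G}
G(X,\zeta)_{\mu\nu}=X^\alpha g_{\mu\nu,\alpha}+g_{\alpha\nu}D_\mu X^\alpha+g_{\mu\alpha}D_\nu X^\alpha+\zeta g_{\mu\nu},
\end{equation}
that is, $G(X,\zeta)=\Lie_Xg+\zeta g$. With $\dagger$ denoting the formal adjoint, the Noether identities are $G^\dagger E=0$, namely
\begin{equation}\label{Noether}
2D_\mu(g_{\alpha\nu}E^{\mu\nu})-g_{\mu\nu,\alpha}E^{\mu\nu}=0,\qquad g_{\mu\nu}E^{\mu\nu}=0 .
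\end{equation}
The linearization $E'$ of $E$ is formally self-adjoint, because $E$ is variational.

Let us compute the symbols. Let $S$ be the space of symmetric 2-tensors, of dimension $s=m(m+1)/2$, and let $V$ be the $(m+1)$-dimensional space of pairs $(X,\zeta)$. We identify these spaces with their duals by means of $g$. For a covector $\eta$ set
\[
q(\eta)=g^{\mu\nu}\eta_\mu\eta_\nu,\qquad
\gamma(\eta)(X,\zeta)=\eta_\mu X_\nu+\eta_\nu X_\mu+\zeta g_{\mu\nu}.
\]
The kernel of the transpose $\gamma^t(\eta)$ consists of the transverse traceless tensors. If $q(\eta)\neq0$, let $\Pi(\eta)$ be the orthogonal projector onto them. Its kernel is $\im\gamma(\eta)$.

Each term of $E$ contains $m$ derivatives. Hence $E$ is affine in the derivatives of order $m$, and the principal symbol $e(\eta)$ of $E'$ depends on $g$ and $\eta$ alone. It is symmetric and $O(g)$-equivariant, and $\gamma^te=0$ by \eqref{Noether}. The stabilizer of a non-null $\eta$ acts absolutely irreducibly on the transverse traceless tensors, so $e(\eta)$ is a multiple of $\Pi(\eta)$. Taking the trace shows that the factor is an invariant polynomial of degree $m$. Therefore
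\begin{equation}\label{symbol}
e(\eta)=c\,q(\eta)^{m/2}\,\Pi(\eta),
\end{equation}
where the constant $c$ is nonzero by (ii). We define the graded module
\[
\cM=S[\eta]/e\,S[\eta].
\]
Notice that it has no relations in degrees $0$ and $1$.

\begin{lemma}\label{alg}
The following hold for a nondegenerate $g$ over any field containing $\R$.
\begin{enumerate}
\item[(a)] The sequence $0\to V[\eta]\xrightarrow{\gamma}S[\eta]\xrightarrow{e}S[\eta]\to\cM\to0$ is exact.
\item[(b)] Multiplication by a nonzero linear form in $\eta$ is injective on $\cM$.
\item[(c)] The kernel of $\gamma^t:\cM\to V[\eta]$ is annihilated by $q^{m/2}$.
\item[(d)] If nonzero linear forms act injectively on a module $\cA$ over the polynomials in $\eta$, then $\gamma:V\otimes\cA\to S\otimes\cA$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may assume the field algebraically closed. The tensor $\eta_\mu X_\nu+\eta_\nu X_\mu$ has rank at most $2<m$, so $\gamma(\eta)$ is injective for every $\eta\ne0$.

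Let $Z$ be the whole space of covectors or a linear hyperplane in it. Then $\dim Z\ge3$ and $q$ does not vanish identically on $Z$. Suppose that $u\in S[\eta]$ and $eu=0$ on $Z$. By \eqref{symbol}, $u(\eta)\in\im\gamma(\eta)$ on a Zariski dense subset of $Z$. Since $\gamma$ is an injective bundle map over $Z\setminus\{0\}$, we have $u=\gamma y$ with $y$ regular on $Z\setminus\{0\}$. Such a $y$ is a polynomial, because $\dim Z\ge2$.

Taking the whole space for $Z$ proves (a). For (b), let $lt=eu$ with $l$ a nonzero linear form, and take $Z=\{l=0\}$. Then $u=\gamma y+lu'$ for some polynomials $y$ and $u'$, whence $t=eu'$.

For (c), if $\gamma^tt=0$ then $cq^{m/2}t=et$.

For (d), use an orthogonal basis and suppose $\gamma(X,\zeta)=0$. Then $\eta_iX_j=-\eta_jX_i$ for $i\ne j$. For distinct $i,j,k$ this gives
\[
\eta_k\eta_iX_j=-\eta_k\eta_jX_i=\eta_i\eta_jX_k=-\eta_i\eta_kX_j .
\]
So $X=0$, and then $\zeta=0$.
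\end{proof}

Let $\cE^k\subset J^k\cC$ be defined by $D_IE=0$ for $|I|\le k-m$. In particular $\cE^k=J^k\cC$ for $k<m$.

\begin{lemma}\label{formal}
For $k\ge1$ the projection $\cE^k\to\cE^{k-1}$ is a surjective affine bundle, with fibre modelled on the dual of $\cM_k$.
\end{lemma}

\begin{proof}
Let $k\ge m$ and fix a point of $\cE^{k-1}$. The new equations are $u_{\mu\nu}(D)E^{\mu\nu}=0$, for $u\in S[\eta]$ homogeneous of degree $k-m$. They are affine in the derivatives of order $k$, with linear part $eu$.

If $eu=0$, then $u=\gamma(X,\zeta)$ by Lemma~\ref{alg}(a). Apply $X^\alpha(D)$ and $\zeta(D)$ to the identities \eqref{Noether} and add. This expresses $u_{\mu\nu}(D)E^{\mu\nu}$ at the given point as a combination of the $D_JE$ with $|J|<k-m$, which vanish. So the affine system is consistent. Its rank is constant, again by Lemma~\ref{alg}(a).
\end{proof}

The inverse limit $\cE$ of the $\cE^k$ is the space of formal solutions. A \emph{differential function} of order $\le k$ on an open set $U\subset\cE$ is a function which is locally the pull-back of a smooth function on $\cE^k$. Differential functions of all finite orders form an algebra $\cF=\cF(U)$. We shall work on $\cE$, so expressions which agree on shell are equal. Linearizing \eqref{Noether} gives $G^\dagger E'=0$ on $\cE$, and hence $E'G=0$.

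We call $U$ \emph{small} if it lies over a chart of $M$ and over an open subset of $\cC$ carrying a smooth $g$-orthonormal frame. For such a $U$, let $\cD=\cF[D_1,\dots,D_m]$ be the ring of total differential operators, and let $\cD_k$ consist of those of order $\le k$.

For $f\in\cF$ let $\delta f=df-D_\mu f\,dx^\mu$. Let $\cN_k$ be the $\cF$-span of the forms $\delta g_{\mu\nu,I}$ with $|I|\le k$. Then $f$ has order $\le k$ exactly when $\delta f\in\cN_k$. The union $\cN$ of the $\cN_k$ is the module of contact 1-forms. It is a $\cD$-module under Lie derivatives, and $D_\mu\delta=\delta D_\mu$.

In the orthonormal frame $e$ and $\gamma$ have constant coefficients. Thus Lemma~\ref{formal} says that
\begin{equation}\label{grN}
\gr\cN=\cF\otimes_\R\cM ,
\end{equation}
with $D_\mu$ acting as multiplication by $\eta_\mu$. In particular $\cN$ is free over $\cF$. Moreover the complex
\begin{equation}\label{res}
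0\longrightarrow\cD^{m+1}\xrightarrow{\ \cdot\,G^\dagger\ }\cD^s\xrightarrow{\ \cdot\,E'\ }\cD^s\xrightarrow{\,P\mapsto P(\delta g)\,}\cN\longrightarrow0
\end{equation}
is exact. Indeed, up to signs and shifts of degree, its associated graded complex is that of Lemma~\ref{alg}(a) tensored with $\cF$.

\section{Symmetry generators}

A \emph{generalized symmetry} on $U\subset\cE$ is a symmetric tensor $h$ whose components are differential functions and satisfy $E'h=0$. Every $G(X,\zeta)$ with differential functions $X^\mu,\zeta$ is one. We shall prove the converse. Let us first show that it suffices to do so on a dense open set.

\begin{lemma}\label{ext}
Let $U$ be small and let $h\in S\otimes\cF(U)$ have order $\le k$, with $k\ge1$. There are $\hat X^\mu\in\cF(U)$ with the following property. If $h=G(X,\zeta)$ on an open set $W\subset U$, then $X=\hat X$ on $W$. In that case $X$ has order $\le k-1$ and $\zeta$ has order $\le k$.
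\end{lemma}

\begin{proof}
The operator $G$ also acts on $V\otimes\cN$. Say that $y\in V\otimes\cN$ has weight $\le j$ if its vector part lies in $\cN_{j-1}$ and its scalar part in $\cN_j$. The associated graded map of $G$ is $\gamma$, which is injective by Lemma~\ref{alg}(b,d). So $Gy\in S\otimes\cN_j$ if and only if $y$ has weight $\le j$. On $W$, formula \eqref{G} gives
\begin{equation}\label{dh}
\delta h=Gy+X^\alpha D_\alpha\delta g+\beta,\qquad \beta\in S\otimes\cN_0,
\end{equation}
with $y=(\delta X,\delta\zeta)$. Hence $y$ has weight $\le k$, which proves the bounds on the orders.

Identify $\cN$ with $\cF\otimes\cM$ over $U$ by lifting a homogeneous basis. Define $r_j:S\otimes\cN\to V\otimes\cN$ by taking the component of degree $j$ and applying a fixed left inverse of $\gamma$ in that degree. If $y$ has weight $\le j$, then $y-r_jGy$ has weight $\le j-1$. Set
\[
B=(1-Gr_2)\cdots(1-Gr_k)\,\delta h ,
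\]
which is defined on the whole of $U$. On $W$ it is again given by the right hand side of \eqref{dh}, now with some $y$ of weight $\le1$.

The component of $B$ of degree one is a linear function $B_1(\eta)$ with values in the endomorphisms of $S$. On $W$ it is $X^\alpha\eta_\alpha$ times the identity, plus a map with values in $\im\gamma(\eta)$. Therefore
\[
\tr\big(\Pi(\eta)B_1(\eta)\big)=(s-m-1)\,X^\alpha\eta_\alpha
\]
on $W$, for non-null $\eta$. As $\eta$ runs through the orthonormal coframe, the left hand side defines $\hat X$ on $U$.
\end{proof}

Next we pass to a generic point. Let $U$ be small and nonempty, and let $\mathfrak p$ be a minimal prime ideal of $\cF(U)$. Since $\cF$ has no nilpotents, the localization $\K=\cF_{\mathfrak p}$ is a field. Derivations of $\cF$, the map $\delta$ and Lie derivatives extend to the localizations by the quotient rule. Until the end of Lemma~\ref{gen}, the symbols $\cD$, $\cN$ and $\cM$ denote the objects with coefficients in $\K$. Then $\cD$ is a Noetherian domain and $\gr\cN=\cM$.

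We need three known facts. The first two apply to a finitely generated module over the ring of differential operators in finitely many commuting derivations of $\K$.
\begin{enumerate}
\item[(F1)] The \emph{characteristic ideal} of the module is the radical of the annihilator of its associated graded module, for any good filtration. It does not depend on the filtration, and it can only increase on passing to submodules or quotients. Its zero set has dimension $d$ exactly when the $\K$-dimension of the $k$-th step of the filtration grows like $k^d$. See \cite[Appendix D]{HTT}; the last assertion is the Hilbert--Serre theorem.
\item[(F2)] The characteristic ideal is closed under the Poisson bracket of symbols. This is Gabber's theorem \cite{Gabber}, which holds over any filtered ring whose associated graded ring is a commutative Noetherian $\mathbb Q$-algebra.
\item[(F3)] If a derivation of a commutative Noetherian $\mathbb Q$-algebra preserves an ideal, then it preserves each minimal prime over that ideal \cite{Sei}.
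\end{enumerate}

By \eqref{res} and $E'G=0$, there is a $\cD$-linear map
\[
\Gamma:\cN\to\cD^{m+1},\qquad P(\delta g)\mapsto P\circ G .
\]
Its kernel $\cT$ consists of the gauge invariant linear expressions in $\delta g$. The next lemma says that they propagate along the light cone.

\begin{lemma}\label{tors}
The module $\cT$ is the torsion submodule of $\cN$, and its characteristic ideal is $(q)$. Each element of $\cT$ is annihilated by an operator whose symbol is a power of $q$.
\end{lemma}

\begin{proof}
The filtration $\cT\cap\cN_k$ is good, and $\gr\cT$ lies in the kernel of $\gamma^t$ on $\cM$. By Lemma~\ref{alg}(c) the characteristic ideal contains $q$.

Let $b_k=\binom{k+m}{m}=\dim\cD_k$. For large $k$, Lemma~\ref{alg}(a) gives
\[
\dim\cN_k=s\,b_k-s\,b_{k-m}+b_{k-m}+m\,b_{k-m-1}.
\]
Since $\Gamma(\cN_k)\subset(\cD_{k+1})^m\oplus\cD_k$, we obtain
\begin{align*}
\dim(\cT\cap\cN_k)&\ge(s-1)(b_k-b_{k-m})-m(b_{k+1}-b_{k-m-1})\\
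&=\frac{m(m+2)(m-3)}2\,\frac{k^{m-1}}{(m-1)!}+O(k^{m-2}).
\end{align*}
So the zero set of the characteristic ideal has dimension $m-1$. As $q$ is irreducible, that ideal is $(q)$.

The last assertion follows by applying (F1) to the cyclic submodules of $\cT$. Thus $\cT$ is torsion. The quotient $\cN/\cT$ embeds in a free module, so it is torsion free.
\end{proof}

Let $\xi_\mu$ be a second copy of the variables $\eta_\mu$, and write $q$ also for $q(\xi)$. The geodesic flow is the derivation
\begin{equation}\label{H}
H=2g^{\mu\nu}\xi_\nu D_\mu-(D_\mu g^{\alpha\beta})\,\xi_\alpha\xi_\beta\,\frac{\partial}{\partial\xi_\mu}
\end{equation}
of $\K[\xi]$, where $D_\mu$ acts on the coefficients. It satisfies $Hq=0$. We now show that it leaves no proper part of the light cone invariant, apart from the vertex. This is an on-shell relative of the fact that a generic metric has no nontrivial Killing tensors \cite{KM}. The last step of the proof is similar in spirit to Weinberg's soft graviton argument \cite{Wei}.

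\begin{lemma}\label{rays}
The only prime ideals of $\K[\xi]$ which contain $q$ and are preserved by $H$ are $(q)$ and $(\xi_1,\dots,\xi_m)$.
\end{lemma}

\begin{proof}
Let $\fP\ne(\xi_1,\dots,\xi_m)$ be such an ideal. Let $\LL$ be the fraction field of $\K[\xi]/\fP$, and let $p\in\LL^m$ be the image of $\xi$. Then $p\ne0$. Apply $\delta$ to the coefficients of a polynomial and evaluate at $p$, to define
\[
\Phi:\fP\to\LL\otimes_\K\cN,\qquad \Phi(f)=(\delta f)(p).
\]
We have $\Phi(af)=a(p)\Phi(f)$ for $a\in\K[\xi]$, and $\fP$ is finitely generated. So there is a least $r\ge0$ with $\Phi(\fP)\subset\LL\otimes\cN_r$.

Formula \eqref{H} also defines $H$ on $\cN[\xi]$, and
\begin{equation}\label{dH}
\delta(Hf)=H(\delta f)+2\,\delta g^{\mu\nu}\xi_\nu D_\mu f-(D_\mu\delta g^{\alpha\beta})\,\xi_\alpha\xi_\beta\frac{\partial f}{\partial\xi_\mu}.
\end{equation}
Choose a $\K$-linear complement $\cN'$ of $\cN_r$ in $\cN$. For $f\in\fP$ write $\delta f=\varphi+\psi$, with $\varphi\in\cN_r[\xi]$ and $\psi\in\cN'[\xi]$. Then $\psi(p)=0$, which means $\psi\in\fP\otimes\cN'$. Since $H\fP\subset\fP$, the Leibniz rule gives $(H\psi)(p)=0$.

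Evaluate \eqref{dH} at $p$ and take its class in $\LL\otimes\cM_{r+1}$. The left hand side is $\Phi(Hf)$, whose class is zero. The first term on the right gives $2(p^\mu\eta_\mu)\,t_f$, where $t_f$ is the class of $\Phi(f)$ in $\LL\otimes\cM_r$.

If $r\ge1$ the other terms do not contribute. Then $t_f=0$ for all $f$ by Lemma~\ref{alg}(b), against the minimality of $r$. So $r=0$, and the equation reads
\[
2(p^\mu\eta_\mu)\,t_f^{\alpha\beta}+\Big(\eta_\mu\frac{\partial f}{\partial\xi_\mu}(p)\Big)p^\alpha p^\beta=0 .
\]
This is an identity of polynomials in $\eta$, because $\cM$ has no relations in degree one. Hence the gradient at $p$ of every $f\in\fP$ is a multiple of $p^\mu$. In characteristic zero the rank of these gradients is the height of $\fP$, by the Jacobian criterion. So $\fP$ has height one, and $\fP=(q)$.
\end{proof}

\begin{lemma}\label{gen}
If $h$ is a generalized symmetry on $U$, then $h=G(X,\zeta)$ over $\K$, for some $X^\mu,\zeta\in\K$.
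\end{lemma}

\begin{proof}
\emph{The enlarged system.} The vector field $T=\sum_I D_Ih_{\mu\nu}\,\partial/\partial g_{\mu\nu,I}$ is tangent to $\cE$ and commutes with the $D_\mu$ and with $\delta$. Let $\hat\cD=\K[D_1,\dots,D_m,T]$ be the ring of formal differential operators in these $m+1$ derivations, each counted with order one. Then $\gr\hat\cD=\K[\xi,\tau]$, where $\tau$ is the symbol of $T$. Lie derivatives make $\cN$ a $\hat\cD$-module.

The submodule $\cT$ is preserved by $T$. Indeed, let $\omega\in\cT$ and $P\omega=0$ with $0\ne P\in\cD$. Since $[T,P]\in\cD$, we have $PT\omega=-[T,P]\omega\in\cT$. As $\cN/\cT$ is torsion free, $T\omega\in\cT$.

Let $\hat J$ be the characteristic ideal of $\cT$ over $\hat\cD$. Choose finitely many generators of $\cT$ over $\cD$, and let $Y$ be their $\K$-span. Each generator is annihilated by an operator whose symbol is a power of $q$, so $q\in\hat J$.

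If $h$ has order $\le n$, with $n\ge1$, then $T\cN_j\subset\cN_{j+n}$. Hence for some $k_0$ and all $k$,
\[
\cD_kY\subset\hat\cD_kY\subset\cT\cap\cN_{k_0+nk}.
\]
The dimensions of both outer terms grow like $k^{m-1}$, by Lemma~\ref{tors}. So the zero set of $\hat J$ has dimension $m-1$. Choose a minimal prime $\fQ$ over $\hat J$ whose zero set has this dimension. It is homogeneous and contains $q$.

Since $Tg^{\mu\nu}=-h^{\mu\nu}$, the Poisson bracket with $q$ is the derivation
\[
\hat H=H+h^{\mu\nu}\xi_\mu\xi_\nu\,\frac{\partial}{\partial\tau}.
\]
It preserves $\hat J$ by (F2), and therefore $\fQ$ by (F3).

\emph{A transport equation.} Lemma~\ref{rays} applies to the prime $\fQ\cap\K[\xi]$. This prime is not $(\xi_1,\dots,\xi_m)$, because the zero set of $\fQ$ has dimension $m-1>1$. So it is $(q)$.

Let $A=\K[\xi]/(q)$ and let $F$ be its fraction field. The image of $\fQ$ in $A[\tau]$ meets $A$ in zero. It is not zero, since $A[\tau]$ has dimension $m$. Hence it generates a nonzero proper ideal of $F[\tau]$, preserved by $\hat H$, with a monic generator
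\[
f=\tau^N+a\,\tau^{N-1}+\cdots,\qquad N\ge1 .
\]
One obtains $f$ by dividing a homogeneous element of least degree in $\tau$ by its leading coefficient. So $a\in F$ is homogeneous of degree one, or zero. Now $\hat Hf$ is a multiple of $f$ and has degree less than $N$ in $\tau$. Thus it vanishes, and its coefficient of $\tau^{N-1}$ gives
\begin{equation}\label{transport}
Ha=-N\,h^{\mu\nu}\xi_\mu\xi_\nu\qquad\text{in }F.
\end{equation}

\emph{The solution has no poles.} Consider the nonzero ideal $I=\{b\in A: ba\in A\}$. By \eqref{transport} we have $Ha\in A$. So for $b\in I$,
\[
(Hb)\,a=H(ba)-b\,Ha\in A .
\]
Thus $H$ preserves $I$. By (F3) and Lemma~\ref{rays}, the only possible minimal prime over $I$ is the ideal of the vertex, of height $m-1>1$. Hence $a$ lies in the localization of $A$ at every prime of height one. The cone $q=0$ is a hypersurface which is regular in codimension one, so $A$ is normal. It follows that $a\in A$.

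We may therefore write $a=-NX^\mu\xi_\mu$ with $X^\mu\in\K$. From \eqref{H},
\[
H(X^\mu\xi_\mu)=\big(2g^{\alpha\mu}D_\mu X^\beta-X^\mu D_\mu g^{\alpha\beta}\big)\xi_\alpha\xi_\beta=(\Lie_Xg)_{\alpha\beta}\,\xi^\alpha\xi^\beta .
\]
So \eqref{transport} says that the quadratic form of $h-\Lie_Xg$ is a multiple of $q$. That is, $h-\Lie_Xg=\zeta g$ with $\zeta\in\K$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T1}
Let $h$ be a generalized symmetry of order $\le k$, with $k\ge1$, of a regular conformal gravity, defined on any open subset of $\cE$. On the same set there are a unique vector $X$ and a unique scalar $\zeta$, with differential functions as components, such that
\[
h=\Lie_Xg+\zeta g .
\]
Moreover $X$ has order $\le k-1$ and $\zeta$ has order $\le k$.
\end{theorem}

\begin{proof}
Let $U$ be a nonempty small subset of the domain. Lemma~\ref{gen} gives finitely many identities in $\cF_{\mathfrak p}$. They already hold after inverting a single function $f\notin\mathfrak p$. So $h=G(X,\zeta)$ on the nonempty open set $\{f\ne0\}$. The same applies to every nonempty open subset of $U$. Hence the open sets on which $h$ has this form have a dense union in $U$.

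Take $\hat X$ from Lemma~\ref{ext}. The traceless part of $h-\Lie_{\hat X}g$ vanishes on that union, and so on $U$ by continuity. This proves existence on $U$. Lemma~\ref{ext} also gives uniqueness and the orders. By uniqueness the local pairs $(X,\zeta)$ agree on overlaps.
\end{proof}

In a chart the result can be written as
\[
h=\big(\Lie_Xg-(D_\alpha X^\alpha)\,g\big)+\big(\zeta+D_\alpha X^\alpha\big)\,g .
\]
The first term is the Lie derivative along the natural lift of \cite{CF2}, and the second is a Weyl transformation. Thus the splitting found there for gauge generators holds for all local symmetries.

\section{Conservation laws}

A \emph{conservation law} of degree $j\le m-1$ is a horizontal $j$-form on $\cE$ which is closed under $d_H=dx^\mu\wedge D_\mu$. Its order is assumed to be locally bounded over $\cC$. For $j=m-1$ it is a conserved current, and a primitive of it is a superpotential. The horizontal part of a closed form on $\cC$ is always a conservation law, which is called \emph{topological}.

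To pass from symmetries to conservation laws we use the method of Vinogradov and Tsujishita, in the form given in \cite{Ver}.

\begin{theorem}\label{T2}
In a regular conformal gravity, taking horizontal parts gives an isomorphism from $H^j(\cC,\R)$ onto the space of conservation laws of degree $j$ modulo $d_H$-exact ones, for every $j\le m-1$. In particular every conserved current is, on shell, the sum of a topological current and the divergence of a superpotential.
\end{theorem}

\begin{proof}
Let $U$ be the inverse image of a contractible open subset of $\cC$, chosen so that $U$ is small. Tensor products of $\cD$-modules are taken over $\cF$, with the Leibniz rule. For a $\cD$-module $\cA$, let $H^j(\cA)$ be the cohomology of $d_H$ on horizontal forms with coefficients in $\cA$.

Filtering by the order in $\cD$ turns the complex for $\cD\otimes\cA$ into the Koszul complex of $\cA[\eta]$. So its only cohomology is in degree $m$, and is identified with $\cA$ by $P\otimes a\mapsto P^\dagger a$. The sequence \eqref{res} consists of free $\cF$-modules, so it stays exact when tensored with $\cA$. It follows that $H^j(\cN\otimes\cA)$ is the cohomology of
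\begin{equation}\label{short}
0\to V\otimes\cA\xrightarrow{\ G\ }S\otimes\cA\xrightarrow{\ E'\ }S\otimes\cA\to0 ,
\end{equation}
with the three terms placed in degrees $m-2$, $m-1$ and $m$.

For $\cA=\cF$, Theorem~\ref{T1} says that \eqref{short} is exact at the first two terms. So $H^j(\cN)=0$ for $j\le m-1$.

For $\cA=\cN^{\otimes r}$ with $r\ge1$, filter by total order. Then $\gr\cA=\cF\otimes_\R\cM^{\otimes r}$, and a linear form acts as the sum of its actions on the factors. For a nonzero form this action is injective, by Lemma~\ref{alg}(b) applied to the terms of highest degree in the first factor. By Lemma~\ref{alg}(d), $G$ is injective in \eqref{short}. Since $\Lambda^p\cN$ is a direct summand of $\cN^{\otimes p}$, we get $H^j(\Lambda^p\cN)=0$ for $p\ge2$ and $j\le m-2$.

Altogether $H^j(\Lambda^p\cN)=0$ whenever $p\ge1$ and $j+p\le m$. Filtering by the contact degree $p$, we see that the ideal of contact forms has no $d$-cohomology in degrees $\le m$. The horizontal complex is the quotient of the de Rham complex of $U$ by this ideal. So the two have the same cohomology in degrees $\le m-1$. By Lemma~\ref{formal} it is the cohomology of a point.

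Thus the horizontal forms give a complex of fine sheaves on $\cC$ which resolves $\R$ up to degree $m-1$. Taking horizontal parts is a morphism to it from the de Rham resolution. The abstract de Rham theorem finishes the proof.
\end{proof}

For Lorentzian metrics on $\R^m$ the bundle $\cC$ is homotopy equivalent to $\R P^{m-1}$. Up to multiples and superpotentials there is then exactly one conserved current. It is the current of the Finkelstein--Misner kink number, which is conserved for every metric; see \cite{Torre1}.

\section{Gauge natural structure vs.\ field redefinitions}

A gauge natural structure is formulated in terms of chosen fields and a chosen spacetime. One may ask whether a change of variables, possibly mixing the coordinates with derivatives of the metric, could alter it or relate states which it keeps apart.

Let $\cE$ and $\bar\cE$ belong to two regular conformal gravities with the same dimension and signature. A \emph{local equivalence} is a homeomorphism $\Psi$ between nonempty open subsets of $\cE$ and $\bar\cE$, such that $\Psi$ and its inverse pull back differential functions to differential functions and contact forms to contact forms. Let $\bar x^\alpha$ and $\bar g_{\alpha\beta}$ denote the pull-backs of the coordinates. They may have any finite order.

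\begin{theorem}\label{T3}
For every local equivalence there is a nowhere vanishing differential function $\lambda$ such that
\begin{equation}\label{finite}
\bar g_{\alpha\beta}\,D_\mu\bar x^\alpha D_\nu\bar x^\beta=\lambda\,g_{\mu\nu}.
\end{equation}
A local equivalence exists only if $\bar E$ is a constant multiple of $E$.
\end{theorem}

\begin{proof}
Shrink the two open sets so that both are small, and identify them by $\Psi$. They have the same $\cF$ and the same $\cN$. Both $dx^\mu$ and $d\bar x^\alpha$ are bases of the 1-forms modulo $\cN$, so the matrix $J^\alpha_\mu=D_\mu\bar x^\alpha$ is invertible and $D_\mu=J_\mu^\alpha\bar D_\alpha$. This relation also holds for Lie derivatives of contact forms, since these forms vanish on total derivatives. Hence the filtered ring $\cD$ and its action on $\cN$ are the same for the two theories.

Localize at any minimal prime of $\cF$. By Lemma~\ref{tors}, both $q$ and $\bar q$ generate the characteristic ideal of the torsion submodule of $\cN$. So $g^{\mu\nu}J_\mu^\alpha J_\nu^\beta$ and $\bar g^{\alpha\beta}$ are proportional over $\K$. The $2\times2$ minors which express this proportionality therefore lie in every minimal prime. They vanish, because $\cF$ has no nilpotents. This proves \eqref{finite}.

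Take all total derivatives of \eqref{finite} at a point. They say that, as a formal power series, $\lambda g$ is the pull-back of $\bar g$ by a formal diffeomorphism. The equations $\bar E=0$ are invariant under diffeomorphisms and Weyl rescalings, and by homogeneity under $g\mapsto-g$. So $g$ satisfies them. By \eqref{symbol}, the expression $\bar E-(\bar c/c)E$ contains no derivatives of order $m$. It thus vanishes on a nonempty open subset of $\cE^{m-1}=J^{m-1}\cC$. Being $\sqrt{|g|}$ times a rational function, it vanishes identically.
\end{proof}

The factor $\lambda$ is positive unless the signature is split. Along each solution, then, a local equivalence acts as a local diffeomorphism combined with a rescaling.

It was observed in \cite{CF2} that the hole argument leaves some freedom in defining the physical state, since one may choose to identify configurations related by any symmetry. Theorems~\ref{T1} and~\ref{T3} show that, for germs of Lorentzian solutions, local symmetries give no identifications beyond the gauge natural ones. Theorem~\ref{T3} also shows that the relative couplings which enter the field equations for $m\ge6$ cannot be changed by an invertible local field redefinition.

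\section{Conclusions}

We showed that the gauge transformations of conformal gravity, with field dependent parameters, exhaust its local symmetries. The gauge natural structure of \cite{CF2} is therefore complete as well as necessary. Apart from topological terms, superpotentials exist for all conserved currents, and not only for those of the gauge group. These statements hold for the Bach equations and for all regular conformal gravities in higher even dimensions.

The results do not cover Lagrangians with vanishing flat linearization, such as those cubic in the Weyl tensor, whose principal symbol depends on the curvature. Nor do they exclude nonlocal symmetries, or symmetries of special sectors such as self-dual metrics. These cases and the coupling to matter are left for future investigation.

\end{document}
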